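\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal D}

\title{Scalar Flat K\"ahler Metrics on Affine Bundles\\ of Any Rank over Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

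\begin{document}
\maketitle

\begin{abstract}
Honda proved that affine $\C$-bundles of negative degree over $\CP^1$ carry ALE scalar-flat K\"ahler metrics. We extend this to every rank and every genus. We determine exactly which affine bundles over a compact Riemann surface carry a scalar-flat K\"ahler metric that is asymptotically conical for a fiberwise linear dilation. If the genus is $g$ and the linear part is a sum of stable bundles with negative slopes $-\mu_1,\dots,-\mu_k$, counted with multiplicity, the condition is $\sum_{i<j}\sqrt{\mu_i\mu_j}>g-1$. When equality holds we construct complete scalar-flat K\"ahler metrics of smaller volume growth.
\end{abstract}

\section{Introduction}

The line bundle $\mathscr O(-n)\to\CP^1$ carries an explicit scalar-flat K\"ahler (SFK) metric which is asymptotically locally Euclidean (ALE), due to LeBrun~\cite{LB}. By deforming its twistor space, Honda~\cite{Ho} showed that this metric persists when $\mathscr O(-n)$ is deformed to a nearby affine bundle. He concluded by a scaling argument that every affine $\C$-bundle of negative degree over $\CP^1$ has an ALE SFK metric. Han and Viaclovsky~\cite{HV1,HV2} later treated deformations of more general quotient surface singularities, and for certain groups they reached every K\"ahler class. Yao~\cite{Yao} proved that an ALE SFK metric is determined by its class and its asymptotics. In higher dimensions, Apostolov and Rollin~\cite{AR} constructed ALE SFK metrics on non-compact weighted projective spaces.

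Every ALE K\"ahler manifold is a resolution of a deformation of a quotient singularity~\cite{HRS}. Affine bundles leave this class as soon as the rank exceeds one or the base has positive genus, since the sphere bundle at infinity is then not a rational homology sphere. The subject of this article is the form that Honda's theorem takes for these bundles.

Let $\Sigma$ be a compact Riemann surface of genus $g$, and let $A\to\Sigma$ be a holomorphic affine $\C^k$-bundle. The linear parts of its transition functions define a vector bundle $V$, the \emph{linear part} of $A$. We call a K\"ahler metric on $A$ \emph{linearly conical} if it converges to a K\"ahler cone under a dilation which is linear along the fibers, with arbitrary positive weights (Definition~\ref{def:cone}). For $k=1$ and $g=0$, scalar-flat cones of this kind are flat, and we recover the ALE setting.

A vector bundle $W$ of rank $k$ is \emph{negative} if its dual is ample. Equivalently, its Harder--Narasimhan slopes $-\mu_1,\dots,-\mu_k$, each repeated according to its rank, are all negative. We then put
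\begin{equation}\label{sigma}
\sigma(W)=\sum_{i<j}\sqrt{\mu_i\mu_j},
\end{equation}
which is $0$ if $k=1$. We say that a filtration $0=V^0\subset V^1\subset\dots\subset V^l=V$ by holomorphic subbundles is \emph{admissible} if the quotients $W_a=V^a/V^{a-1}$ are polystable and
\[
\slope W_1<\slope W_2<\dots<\slope W_l<0 .
\]
The order of the slopes is opposite to that in the Harder--Narasimhan filtration. We call $W=\bigoplus W_a$ the graded bundle. The main result is the following.

\begin{Theorem}[=~Theorems~\ref{thm:exist} and~\ref{thm:nec}]\label{thm:A}
An affine bundle $A\to\Sigma$ admits a linearly conical SFK metric if and only if its linear part has an admissible filtration whose graded bundle satisfies $\sigma(W)>g-1$.
\end{Theorem}

At the threshold there is still a complete metric, with a different kind of end.

\begin{Theorem}[=~Theorem~\ref{thm:border}]\label{thm:B}
If the linear part of $A$ has an admissible filtration with $\sigma(W)=g-1$, then $A$ admits a complete SFK metric whose volume growth is of order $k+1$, half the real dimension.
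\end{Theorem}

In the following cases the filtration disappears from the statement.

\begin{Corollary}\label{cor:main}
Let $A\to\Sigma$ be an affine $\C^k$-bundle with linear part $V$.
\begin{itemize}\itemsep=0pt
\item[$(i)$] If $\Sigma=\CP^1$, then $A$ admits a linearly conical SFK metric if and only if $V$ is negative.
\item[$(ii)$] Let $V$ be a direct sum of stable bundles of negative degrees. Then $A$ admits a linearly conical SFK metric if and only if $\sigma(V)>g-1$, and it admits a complete SFK metric whenever $\sigma(V)\ge g-1$. In particular, every affine $\C$-bundle of negative degree over an elliptic curve admits a complete SFK metric.
\item[$(iii)$] If $g\ge1$, $k\ge2$ and all Harder--Narasimhan slopes of $V$ are less than $-(3g+k-3)$, then $A$ admits a linearly conical SFK metric.
\end{itemize}
\end{Corollary}

Honda's existence theorem is the case $k=1$ of $(i)$. The metrics that we construct lie in the classes which are positive on a smooth section of $A$. The non-existence statements concern linearly conical metrics only: we do not decide whether complete SFK metrics with other ends exist below the threshold.

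The role of the LeBrun metric is played by an explicit SFK metric on $W$ (Propositions~\ref{prop:model} and~\ref{prop:model2}). We find it within the generalized Calabi construction for sums of stable bundles of Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman~\cite{ACGT}. When all slopes agree, it reduces to the momentum construction of Hwang and Singer~\cite{HS}. For related Sasaki metrics of constant scalar curvature on sphere bundles see~\cite{BT1,BT2,Le}, and for explicit Ricci-flat metrics on direct sum bundles see~\cite{Ci,MS}. The passage from $W$ to $A$ by a small deformation and a scaling is Honda's idea. As in~\cite{HV1}, we carry it out by analysis in weighted spaces, in place of twistor theory. The necessity in Theorem~\ref{thm:A} rests on the K-stability of scalar-flat cones~\cite{ACL,CS}.

\section{Preliminary computations for vector bundles}

\subsection{Notation and convention}\label{ss:not}

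We write $m=k+1$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Ricci forms represent the first Chern class. We put $\Scal(\omega)=\tr_\omega\Ric(\omega)$ and $\Delta=\tr_\omega dd^c$. The form $\omega_\Sigma$ has constant curvature and area one, so $\Ric(\omega_\Sigma)=(2-2g)\omega_\Sigma$. Pull-backs from $\Sigma$ are not indicated.

At an SFK metric, the linearization of $\psi\mapsto\Scal(\omega+dd^c\psi)$ is $-L$. Here $L$ is a positive multiple of $\D^*\D$, where $\D\psi=\bar\partial\nabla^{1,0}\psi$. For real $\psi$, the norm $|\D\psi|$ is a constant multiple of the norm of the Lie derivative of the metric along $J\nabla\psi$.

Let $W=\bigoplus W_a$ be a sum of polystable bundles of negative slopes. We write $W^\times$ for the complement of the zero section, and $d=\sum\mu_i=-\deg W$. The index $a$ refers to a summand, and the indices $i,j$ run from $1$ to $k$. By the theorem of Narasimhan and Seshadri~\cite{NS}, each $W_a$ has a projectively flat Hermitian metric with curvature proportional to $\omega_\Sigma$. Over a disc on which $\omega_\Sigma=dd^c\phi$, there are therefore linear holomorphic fiber coordinates $\zeta_i$ such that the squared norm on $W_a$ is the sum of the corresponding functions
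\[
x_i=e^{\mu_i\phi}|\zeta_i|^2 .
\]
We put $t_i=\log x_i$, so that $dd^ct_i=\mu_i\omega_\Sigma$ where $x_i\neq0$. The volume form
\[
\Omega=e^{d\cdot\phi}\,\omega_\Sigma\wedge\prod_i\tfrac{\sqrt{-1}}{2\pi}\,d\zeta_i\wedge d\bar\zeta_i
\]
is globally defined on $W$, and its Ricci form is $(2-2g-d)\omega_\Sigma$.

\subsection{Affine bundles and their dilations}\label{ss:dil}

A \emph{linear dilation} of $A$ is given by a $C^\infty$ section of $A$, a $C^\infty$ decomposition $V=W_1\oplus\dots\oplus W_l$ into complex subbundles, and real weights $w_1>\dots>w_l>0$. The section identifies $A$ with $V$, and we put
\[
\Phi_\lambda(v_1,\dots,v_l)=(\lambda^{w_1}v_1,\dots,\lambda^{w_l}v_l),\qquad\lambda>0 .
\]

\begin{Definition}\label{def:cone}
A K\"ahler form $\omega$ on $(A,J)$ is \emph{linearly conical} if, for some linear dilation, the pair $(\Phi_\lambda^*J,\lambda^{-2}\Phi_\lambda^*\omega)$ converges as $\lambda\to\infty$ to a K\"ahler cone whose homotheties are the maps $\Phi_\lambda$. The convergence is in $C^\infty$ on compact subsets of $V^\times$.
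\end{Definition}

Such a metric is complete and has Euclidean volume growth.

Fix a linear dilation. The diagonal part of the operator $\bar\partial_V$ makes each $W_a$ holomorphic, and we write $W$ for their holomorphic direct sum. Holomorphic sections of $A$ are the solutions of $\bar\partial_Wv+\alpha(v)=0$, where
\[
\alpha(v)=\sum_a\alpha_a+\sum_{a\ne b}\alpha_{ab}v_b .
\]
Here $\alpha_a$ and $\alpha_{ab}$ are $(0,1)$-forms on $\Sigma$ with values in $W_a$ and $\Hom(W_b,W_a)$ respectively. Conversely, since $\Sigma$ is a curve, any such $\alpha$ defines a holomorphic affine bundle structure $J_\alpha$ on the manifold $W$. The tensor $J_\alpha-J_0$ vanishes on vertical vectors and sends $\partial/\partial\bar z$ to the vertical vector $2\sqrt{-1}\,\alpha(v)(\partial/\partial\bar z)$. In particular it is linear in $\alpha$. We have
\begin{equation}\label{scale}
\Phi_\lambda^*J_\alpha=J_{\alpha^\lambda},\qquad
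\alpha^\lambda(v)=\sum_a\lambda^{-w_a}\alpha_a+\sum_{a\ne b}\lambda^{w_b-w_a}\alpha_{ab}v_b .
\end{equation}
The forms $\alpha_{ab}$ with $a>b$ all vanish exactly when the subbundles $W_1\oplus\dots\oplus W_a$ of $V$ are holomorphic. Hence we obtain the following.

\begin{Lemma}\label{lem:dil}
The structures $\Phi_\lambda^*J$ converge as $\lambda\to\infty$ if and only if all the subbundles $V^a=W_1\oplus\dots\oplus W_a$ are holomorphic. The limit is then the complex structure of the graded bundle $W$.
\end{Lemma}

\subsection{Computations for the model metrics}\label{ss:model}

Let $W$ be as in Section~\ref{ss:not}. Let $K$ be a function of $t_1,\dots,t_k$ and let $\varepsilon\ge0$. Put
\[
y_i=\frac{\partial K}{\partial t_i},\qquad H_{ij}=\frac{\partial y_i}{\partial t_j},\qquad U=H^{-1},\qquad p=\varepsilon+\sum\mu_iy_i .
\]
Where all $x_i$ are positive, we have
\begin{equation}\label{ansatz}
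\omega:=\varepsilon\omega_\Sigma+dd^cK=p\,\omega_\Sigma+\sum H_{ij}\,dt_i\wedge d^ct_j .
\end{equation}
Suppose that $p$ and $H$ are positive. Taking the top power of~\eqref{ansatz}, and the trace of the same formula for a function $f$ of the $y_i$, gives
\begin{equation}\label{vollap}
\omega^m=m!\,\frac{p\det H}{\prod x_i}\,\Omega,\qquad
\Delta f=\frac1p\sum_{i,j}\frac{\partial}{\partial y_i}\Big(pH_{ij}\frac{\partial f}{\partial y_j}\Big).
\end{equation}

The constants in the model metric come from the next lemma.

\begin{Lemma}\label{lem:c}
If $\sigma(W)>g-1$, there are unique numbers $c\ge0$ and $b_i>0$ with
\begin{equation}\label{bc}
b_i+cb_i^2=\mu_i,\qquad c\sum_{i<j}b_ib_j-\sum_ib_i=g-1 .
\end{equation}
We have $c>0$ unless $W=\mathscr O(-1)\to\CP^1$.
\end{Lemma}

\begin{proof}
The first equation defines $b_i$ as a function of $c\ge0$. As $c$ goes from $0$ to $\infty$, $b_i$ decreases from $\mu_i$ to $0$, and $\sqrt c\,b_i=\sqrt{\mu_i-b_i}$ increases from $0$ to $\sqrt{\mu_i}$. So the left side of the second equation increases strictly from $-d$ to $\sigma(W)$. Finally $-d\le g-1$, with equality only for $g=0$ and $d=1$.
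\end{proof}

Put $w_i=1+cb_i$. For $\varepsilon\ge0$, define a function $\ell=\ell_\varepsilon>0$ and a potential $K_\varepsilon$ by
\begin{equation}\label{K}
\frac\varepsilon\ell+\sum b_ix_i\ell^{-w_i}=1,\qquad
K_\varepsilon=\sum x_i\ell^{-cb_i}+c\ell-c\varepsilon\log\ell .
\end{equation}
The left side of the first equation has negative derivative in $\ell$. It involves the $x_i$ only through the norms on the $W_a$, because $b_i$ depends only on $\mu_i$. Hence $K_1$ is a smooth function on $W$, and $K_\varepsilon$ is smooth on $W^\times$ jointly in $\varepsilon\ge0$.

\begin{Proposition}\label{prop:model}
Suppose that $\sigma(W)>g-1$. Then $\omega=\omega_\Sigma+dd^cK_1$ is an SFK metric on $W$. It is linearly conical for the weights $w_i$. It converges to the cone $dd^cK_0$ at the rate $r^{-2}$ with all derivatives, where $r$ is the radius of the cone.
\end{Proposition}

\begin{proof}
Put $y_i=x_i\ell^{-cb_i}$. Then $\ell=\varepsilon+\sum b_iy_i$ and $t_i=\log y_i+cb_i\log\ell$. Hence
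\[
\sum y_i\,dt_i=\sum dy_i+c(\ell-\varepsilon)\frac{d\ell}{\ell}=dK_\varepsilon,
\]
so these are the functions $y_i$ of~\eqref{ansatz}. The matrix $U_{ij}=\delta_{ij}/y_i+cb_ib_j/\ell$ is positive definite. The first equation in~\eqref{bc} gives $\ell+c\sum b_i^2y_i=p$. Therefore
\begin{equation}\label{key}
\det U=\frac{p}{\ell\prod y_i},\qquad \sum_jH_{ij}b_j=\frac{\ell}{p}\,b_iy_i .
\end{equation}
Write $B=\sum b_i$ and $\omega_\varepsilon=\varepsilon\omega_\Sigma+dd^cK_\varepsilon$. By~\eqref{vollap} and~\eqref{key},
\[
\omega_\varepsilon^m=m!\,\ell^{1-cB}\,\Omega,\qquad \Delta\log\ell=B/p .
\]
The form $\omega_\varepsilon$ is positive on a dense set and its top power vanishes nowhere. So it is positive on $W$ if $\varepsilon>0$, and on $W^\times$ if $\varepsilon=0$. Its Ricci form is
\[
(2-2g-d)\omega_\Sigma+(cB-1)\,dd^c\log\ell .
\]
Since $d=B+c\sum b_i^2$, we obtain from~\eqref{bc}
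\[
p\Scal(\omega_\varepsilon)=2-2g-d+(cB-1)B=2\Big(1-g-B+c\sum_{i<j}b_ib_j\Big)=0 .
\]

The dilation $\Phi_\lambda$ multiplies $x_i$ by $\lambda^{2w_i}$. From~\eqref{K} we get $\ell_1\circ\Phi_\lambda=\lambda^2\ell_{\lambda^{-2}}$, and then
\[
\lambda^{-2}\Phi_\lambda^*\omega_1=\omega_{\lambda^{-2}},\qquad K_0\circ\Phi_\lambda=\lambda^2K_0 .
\]
The function $K_0$ is also invariant under rotation of each $W_a$. So $\omega_0$ is a K\"ahler cone with $r^2=K_0/\pi$. The rate of convergence follows from the smoothness of $\omega_\varepsilon$ at $\varepsilon=0$.
\end{proof}

\begin{Remark}
For $\mathscr O(-n)\to\CP^1$ we get $b_1=1$ and $c=n-1$, which is the LeBrun metric. For $\mathscr O(-1)^{\oplus2}$ we get $b_i=2/3$ and $c=3/4$. Then the Ricci form vanishes, and we recover the resolved conifold~\cite{CO}.
\end{Remark}

For the threshold case put $\beta_i=\sqrt{\mu_i}$, and define smooth functions $h\ge0$ and $K$ on $W$ by
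\begin{equation}\label{K2}
h=\sum\beta_ix_ie^{-\beta_ih},\qquad K=\sum x_ie^{-\beta_ih}+\tfrac12h^2 .
\end{equation}

\begin{Proposition}\label{prop:model2}
Suppose that $\sigma(W)=g-1$. Then $\omega=\omega_\Sigma+dd^cK$ is a complete SFK metric on $W$ with volume growth of order $k+1$.
\end{Proposition}

\begin{proof}
As before we find $y_i=x_ie^{-\beta_ih}$, $h=\sum\beta_iy_i$ and $U_{ij}=\delta_{ij}/y_i+\beta_i\beta_j$. With $p=1+\sum\mu_iy_i$ we have
\[
\det U=\frac p{\prod y_i},\qquad \sum_jH_{ij}\beta_j=\frac{\beta_iy_i}p .
\]
Now put $B=\sum\beta_i$. Then $\omega^m=m!\,e^{-Bh}\Omega$ and $\Delta h=B/p$. Hence $\omega$ is positive everywhere, and
\[
p\Scal(\omega)=2-2g-d+B^2=2(\sigma(W)-g+1)=0 .
\]
The Riemannian metric of $4\pi\omega$ is
\begin{equation}\label{G}
G=p\,G_\Sigma+\sum U_{ij}\,dy_i\,dy_j+\sum H_{ij}\,\theta_i\theta_j,\qquad\theta_i=4\pi\,d^ct_i .
\end{equation}
The function $h$ is proper and $|\nabla h|_G^2=1-1/p$. So $G$ is complete, and $h$ is comparable to the distance from a point at infinity. The volume of $\{h\le z\}$ is a constant times $\int_{\sum\beta_iy_i\le z}p\,dy$, which has order $z^{k+1}$.
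\end{proof}

\section{Computations for conical metrics}

\subsection{Some generalities on conical ends}

Let $(W,\omega)$ be as in Proposition~\ref{prop:model}. Modify $r$ on a compact set so that it is smooth and positive on $W$. We write $C^{j,\gamma}_\delta$ for the weighted H\"older space of tensors which are $O(r^\delta)$, each derivative decaying by one more power of $r$.

We use the following result of Lockhart and McOwen~\cite{LM}; see~\cite{Ma} for H\"older spaces. For $\delta$ outside a discrete set, the operator $L\colon C^{4,\gamma}_\delta\to C^{0,\gamma}_{\delta-4}$ is Fredholm, and its image is the annihilator of the kernel of $L$ in $C^\infty_{4-2m-\delta}$.

\begin{Lemma}\label{lem:surj}
For $\delta>0$ outside this discrete set, $L\colon C^{4,\gamma}_\delta\to C^{0,\gamma}_{\delta-4}$ is surjective.
\end{Lemma}

\begin{proof}
Let $\psi\in C^\infty_{4-2m-\delta}$ be real with $L\psi=0$. The boundary terms in $\int_{r\le R}\psi L\psi$ are $O(R^{4-2m-2\delta})$, so $\D\psi=0$. Thus $X=\nabla^{1,0}\psi$ is holomorphic and $J\nabla\psi$ is Killing. Since $\psi\to0$ at infinity, $\psi$ has a critical point. So the orbits of $J\nabla\psi$ are bounded.

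Let $f$ be a holomorphic function on $W$ which is polynomial along the fibers. It has polynomial growth in $r$. As $|X|$ is bounded, interior estimates show that each application of $X$ lowers the order of growth by at least one. By the maximum principle, $X^nf=0$ for large $n$. Along an orbit of $J\nabla\psi$, the function $f$ is therefore a bounded polynomial in time. Hence $Xf=0$. Since $W^*$ is ample, such functions $f$ give local coordinates on $W^\times$. It follows that $X=0$ and $\psi=0$.
\end{proof}

\subsection{Deformations of the model metric}

\begin{Theorem}\label{thm:exist}
Suppose that the linear part of $A$ has an admissible filtration with $\sigma(W)>g-1$. Then $A$ admits a linearly conical SFK metric. It converges to the cone of Proposition~{\rm\ref{prop:model}} at a polynomial rate.
\end{Theorem}

\begin{proof}
Choose a smooth section of $A$ and a smooth splitting of the filtration. Then $A=(W,J_\alpha)$, where $\alpha_{ab}=0$ for $a>b$. When $c>0$, the weight $1+cb_i$ is a strictly increasing function of $\mu_i$. So admissibility gives $w_1>\dots>w_l\ge1$ for the weights of the summands. Let $\nu_0>0$ be the least of the numbers $2$, $w_l$ and $w_a-w_{a+1}$. Choose $0<\nu<\nu_0$ such that Lemma~\ref{lem:surj} applies to $\delta=2-\nu$.

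Let $\mathscr N$ be the finite-dimensional real vector space spanned by the components $\alpha_a$ and $\alpha_{ab}$ of $\alpha$. By~\eqref{scale}, each component gives a homogeneous tensor of degree at most $-\nu_0$. Hence $J_{\alpha'}-J_0\in C^\infty_{-\nu_0}$ for $\alpha'\in\mathscr N$. Write $d^c_{\alpha'}$ for the operator $d^c$ of $J_{\alpha'}$, and put
\[
\omega_{\alpha',\psi}=\omega_\Sigma+dd^c_{\alpha'}(K_1+\psi),\qquad\psi\in C^{4,\gamma}_{2-\nu}.
\]
This is a closed form of type $(1,1)$ for $J_{\alpha'}$, because the projection to $\Sigma$ is holomorphic for every $J_{\alpha'}$. We have $K_1\in C^\infty_2$. So $(\alpha',\psi)\mapsto\omega_{\alpha',\psi}-\omega$ is a continuous polynomial map into $C^{2,\gamma}_{-\nu}$, and $\omega_{\alpha',\psi}$ is positive near $(0,0)$. Since $\Scal(\omega)=0$, the scalar curvature defines a smooth map near the origin,
\[
\mathscr N\times C^{4,\gamma}_{2-\nu}\longrightarrow C^{0,\gamma}_{-2-\nu},\qquad(\alpha',\psi)\longmapsto\Scal(J_{\alpha'},\omega_{\alpha',\psi}).
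\]
It vanishes at the origin, where its derivative in $\psi$ is the surjective Fredholm operator $-L$. The implicit function theorem gives a zero $\psi(\alpha')$ for every small $\alpha'$. Elliptic regularity on rescaled annuli shows that $\psi(\alpha')\in C^\infty_{2-\nu}$. The resulting SFK metric on $(W,J_{\alpha'})$ converges to the cone at the rate $r^{-\nu}$.

By~\eqref{scale}, $\alpha^\lambda$ lies in $\mathscr N$ and tends to $0$ as $\lambda\to\infty$. The map $\Phi_\lambda$ is an isomorphism of $(W,J_{\alpha^\lambda})$ with $A$, and it commutes with the dilations. Taking $\lambda$ large proves the theorem.
\end{proof}

For $k=1$, $g=0$ and degree at most $-2$, the proof allows $\nu$ arbitrarily close to $2$, and it gives Honda's theorem.

\subsection{Constraints from the asymptotic cone}

Let $W$ be any negative bundle. Then $W^\times$ is the complement of the zero section in $\mathscr O(-1)$ over the bundle of lines $\mathbb P(W)$. Suppose that the homotheties of a K\"ahler cone metric on $W^\times$ are generated by a holomorphic endomorphism $\xi$ of $W$ with positive eigenvalues. On the ring $R=\bigoplus_nH^0(\Sigma,S^nW^*)$ there is an expansion
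\[
\tr_Re^{-\tau\xi}=a_0(\xi)\tau^{-m}+a_1(\xi)\tau^{1-m}+O(\tau^{2-m}),\qquad\tau\to0^+ .
\]
We use two known facts.

\begin{itemize}
\item[(F1)] Up to positive constants depending only on $m$, the numbers $a_0$ and $a_1$ are the volume and the total transverse scalar curvature of the link~\cite{BHL,CS}. A scalar-flat cone has the same transverse scalar curvature as $\C^m$. So it satisfies $2a_1=ma_0$.
\item[(F2)] Let $T$ be a maximal torus of automorphisms of $(\mathbb P(W),\mathscr O(1))$ containing the Reeb flow. If the cone is scalar-flat, then every smooth ample $T$-equivariant test configuration with reduced central fiber has non-negative Donaldson--Futaki invariant. The invariant vanishes exactly for product configurations~\cite{ACL}. Up to a non-zero factor of universal sign, it is the derivative at $\xi$ of $\log(a_1^m/a_0^{m-1})$, computed on the central fiber, along the generator of the configuration~\cite{CS}.
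\end{itemize}

\begin{Theorem}\label{thm:nec}
If $A$ admits a linearly conical SFK metric, then its linear part has an admissible filtration with $\sigma(W)>g-1$. If $g\ge1$, the filtration defined by the dilation is such a filtration, and the weights are those of Proposition~{\rm\ref{prop:model}}.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:dil}, the dilation defines a holomorphic filtration of $V$, and the limit is a scalar-flat K\"ahler cone metric on $W^\times$. The function $r^2$ is an exhaustion of $W$ which vanishes on the zero section and is strictly plurisubharmonic elsewhere. So the zero section is exceptional, and $W$ is negative by Grauert's criterion~\cite{Gr}. Then $V$ is negative as well.

If $g=0$, then $V$ is a sum of line bundles of negative degrees. Ordering these by degree gives an admissible filtration, and $\sigma\ge0>g-1$. Assume from now on that $g\ge1$.

\emph{Step 1: the character.} Decompose each $W_a$ into indecomposable bundles. Let $T$ be the torus acting by scalars on these summands. Since $g\ge1$ and $\deg W\neq0$, a connected group of automorphisms of $(\mathbb P(W),\mathscr O(1))$ acts trivially on $\Sigma$, and so consists of automorphisms of $W$. An endomorphism of an indecomposable bundle is a scalar plus a nilpotent one. Hence $T$ is maximal.

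For the rest of the proof, let $-\mu_i$ and $w_i$ denote the slopes and the weights of these summands, repeated according to their ranks. Since $H^1(\Sigma,S^nW^*)=0$ for large $n$, the Riemann--Roch theorem gives, up to a bounded error,
\[
\tr_Re^{-\tau\xi}=\sum_{n\in\mathbb Z_{\ge0}^k}e^{-\tau\sum n_iw_i}\Big(\sum n_i\mu_i+1-g\Big)
=\prod_i\frac1{1-e^{-\tau w_i}}\cdot\Big(\sum_i\frac{\mu_i}{e^{\tau w_i}-1}+1-g\Big).
\]
Put $b_i=\mu_i/w_i$, $B=\sum b_i$ and $|w|=\sum w_i$. Expanding in $\tau$, we find
\[
a_0=\frac{B}{\prod w_i},\qquad 2a_1=\frac{|w|B-d+2-2g}{\prod w_i}.
\]
Thus (F1) reads
\begin{equation}\label{norm}
|w|B-d+2-2g=mB .
\end{equation}
Define $c=(|w|-k)/B$. Differentiating and then using~\eqref{norm}, we get
\begin{equation}\label{fut}
w_i\frac{\partial}{\partial w_i}\log\frac{a_1^m}{a_0^{m-1}}
=-1+\frac{w_iB-|w|b_i}{B}+\frac{kb_i}{B}=w_i-1-cb_i .
\end{equation}

\emph{Step 2: the inequality.} Apply (F2) to the product configuration which scales one summand. By~\eqref{fut} we obtain $w_i=1+cb_i$, that is, $b_i+cb_i^2=\mu_i$. Substituting this in~\eqref{norm} gives
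\[
c\sum_{i<j}b_ib_j=B+g-1>0 .
\]
Hence $c>0$, and the equations~\eqref{bc} hold. Since $cb_i^2<\mu_i$, we conclude that
\begin{equation}\label{ineq}
g-1<\sum_{i<j}\sqrt{\mu_i\mu_j}.
\end{equation}
Moreover $w_i>1$ and $c\mu_i=w_i(w_i-1)$. So all summands of $W_a$ have the same slope, and these slopes increase strictly with $a$.

\emph{Step 3: stability of the summands.} Suppose that an indecomposable summand $N$, of weight $w$, is not stable. Let $S$ be a proper non-zero subbundle of maximal slope, so that $\slope S\ge\slope N$. Every subbundle of $N/S$ has slope at most $\slope S<0$. Thus $S$ and $N/S$ are both negative.

Multiplying the class of the extension $0\to S\to N\to N/S\to0$ by a parameter, and projectivizing, gives a smooth ample $T$-equivariant test configuration. Its central fiber is obtained by replacing $N$ with $S\oplus N/S$. It is not a product, since the number of indecomposable summands increases.

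Formula~\eqref{fut} applies to the central fiber with the same $B$ and $c$, because both are determined by the ranks and degrees of the eigenbundles of $\xi$. The generator scales $S$, and $w-1=-c\,\slope(N)/w$. So the Donaldson--Futaki invariant is
\[
C\,\frac{c\rk S}{w^2}\,(\slope N-\slope S),
\]
where $C\ne0$ has universal sign. This sign is positive: when all weights agree, the formula is the one for projective bundles, which are destabilized by subbundles of larger slope~\cite{RT}. The invariant is therefore non-positive, contradicting (F2).

So every $W_a$ is polystable and the filtration is admissible. The $-\mu_i$ are then the Harder--Narasimhan slopes of $W$, and~\eqref{ineq} is the required inequality.
\end{proof}

\section{Computations at the threshold}

In this section $W$ is the graded bundle of an admissible filtration, with $\sigma(W)=g-1$, and $\omega$ is the metric of Proposition~\ref{prop:model2}. Norms and covariant derivatives refer to the metric $G$ of~\eqref{G}, and $\|\cdot\|$ is the $L^2$ norm. We put $\varrho=\sqrt{1+h}$ and
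\[
(q,s)=(\varrho^{-1},\varrho)\quad\text{if }k\ge2,\qquad\qquad(q,s)=(\varrho^{-1/4},\varrho^2)\quad\text{if }k=1 .
\]
Note that $k=1$ forces $g=1$. The sign $\lesssim$ means an inequality up to a constant depending only on the fixed data. For large $z$ we use the shell $\mathscr S_z=\{|h-z|\le\sqrt z\}$.

\subsection{The geometry of the end}

The map $v_a\mapsto\tilde v_a=e^{-\beta_ah/2}v_a$ is a diffeomorphism of $W$. It turns the $y_i$ into the squared norms of the fiber coordinates, and it preserves the forms $\theta_i$. In particular $E=\sum y_i\,\partial/\partial y_i$ is a smooth global vector field.

\begin{Lemma}\label{lem:end}
\begin{itemize}\itemsep=0pt
\item[$(i)$] Every point with $h=z$ large is the center of an immersed chart of fixed size in $\mathscr S_z$, on which the metrics $z^{-1}G$ and their inverses are uniformly bounded in $C^\infty$. The mean value of a function $f\ge0$ on this chart is $\lesssim\varrho^{-2k-1}\int_{\mathscr S_z}f$.
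\item[$(ii)$] We have $|\nabla^j\Rm|\lesssim s^{-2}\varrho^{-j}$ and $|\nabla^{j+1}h|\lesssim\varrho^{-j}$ for $j\ge0$.
\item[$(iii)$] If $\alpha_{ab}=0$ for $a>b$, then $J_\alpha-J_0$ and all its derivatives decay exponentially in $h$. The derivatives of $K$ grow at most polynomially.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\epsilon=z^{-1/2}$, $y'=\epsilon^2y$ and $h'=\epsilon^2h$. Near the compact hypersurface $h'=1$, consider the smooth metric
\[
G'=\Big(\epsilon^2+\sum\mu_iy_i'\Big)G_\Sigma+\sum\Big(\frac{dy_i'^2}{y_i'}+y_i'\theta_i^2\Big).
\]
Let $\xi$ be the rotation field with $\theta_i(\xi)=\beta_i$. Put $n=G'(\xi,\xi)=\sum\mu_iy'_i>0$ and $\eta=G'(\xi,\cdot)/n$. Inverting $U$ gives $H_{ij}=y_i\delta_{ij}-\beta_i\beta_jy_iy_j/p$, and hence
\[
\epsilon^2G=(G'-n\eta^2)+\epsilon^{-2}dh'^2+\frac{n}{\epsilon^2+n}\,\epsilon^2\eta^2 .
\]
The first tensor is non-negative with kernel $\mathbb R\xi$. Take flow-box coordinates $(h',\tau,u)$ with $\xi=\partial/\partial\tau$; no coefficient depends on $\tau$. Substitute $h'=1+\epsilon h''$ and $\tau=\tau''/\epsilon$. In the coordinates $(h'',\tau'',u)$, the metric $\epsilon^2G$ is smooth and non-degenerate up to $\epsilon=0$.

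This chart has $G$-volume of order $\varrho^{2k+2}$. It is a union of $O(\varrho)$ embedded flow boxes, so it covers each point $O(\varrho)$ times. This proves $(i)$, and also $(ii)$ except for the stronger curvature bound when $k=1$.

For $k=1$ we have $G=pG_\Sigma+(p/y)\,dy^2+(y/p)\,\theta^2$ with $G_\Sigma$ flat. In the obvious orthonormal frame the connection coefficients are functions of $y$ whose $j$-th derivatives are $O(y^{-1-j})$. Hence $|\nabla^j\Rm|\lesssim h^{-2-j}$.

For $(iii)$, use the coordinates $\tilde v$. The coefficients of $G$, $G^{-1}$ and $K$ are polynomial along the fibers, up to division by powers of $p$. The components of $J_\alpha-J_0$ are tensors of the same kind multiplied by $e^{-\beta_ah/2}$, or by $e^{-(\beta_a-\beta_b)h/2}$ with $a<b$. Admissibility gives $\beta_a>\beta_b$.
\end{proof}

The next lemma is a weighted Korn inequality. We prove it by a divergence identity of the type used by Chru\'sciel and Delay~\cite{CD}.

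\begin{Lemma}\label{lem:korn}
Let $k\ge2$. There is $z_0$ such that for all $z\ge z_0$ and all real $\psi\in C_c^\infty(W)$,
\[
\frac1z\int_{h=z}|\nabla\psi|^2+\int_{h\ge z}\frac{|\nabla\psi|^2}{h^2}\lesssim\int_{h\ge z}|\D\psi|^2 .
\]
\end{Lemma}

\begin{proof}
From~\eqref{G} we read off
\[
Eh=h,\qquad G(E,\cdot)=h\,dh+\sum dy_i,\qquad\dv E=k+1-\frac1p,\qquad 2\,dh^2\le\mathcal L_EG .
\]
For the last inequality we use $E(H)=H\diag(1/y_i)H\ge0$. We also have $|dy_i|^2=H_{ii}\le y_i$, and $p$ is comparable to $\varrho^2$.

The field $Y=J\nabla\psi$ is divergence free. Put $u=dh(Y)$, $Z=E/h^2$ and
\[
P_1=\tfrac12|Y|^2Z+G(Z,Y)Y,\qquad P_2=\frac{u^2}{h}\nabla h .
\]
Then
\begin{align*}
\dv P_1&=(\mathcal L_YG)(Z,Y)+\tfrac12|Y|^2\dv Z+\tfrac12(\mathcal L_ZG)(Y,Y)\\
&\ge h^{-2}\Big(\frac{k-1}2|Y|^2-u^2-C\varrho^{-1}|Y|^2\Big)-Ch^{-1}|Y||\D\psi| .
\end{align*}
Next we have $2(\nabla h)u=(\mathcal L_YG)(\nabla h,\nabla h)+Y(|\nabla h|^2)$, and the differential of $|\nabla h|^2=1-1/p$ is $O(\varrho^{-3})$. Since $\dv\nabla h=B/p$, it follows that
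\[
\dv P_2\ge h^{-2}\Big(\Big(\frac{Bh}{p}-1\Big)u^2-C\varrho^{-1}|Y|^2\Big)-Ch^{-1}|Y||\D\psi| .
\]
Now $p\le1+h\max\beta_i$, and $B>\max\beta_i$ because $k\ge2$. So $Bh/p-1$ has a positive lower bound for large $h$. Fix a large $\Lambda$ and put $P=P_1+\Lambda P_2$. Then there are $c_0>0$ and $z_0$ such that on $h\ge z_0$,
\[
\dv P\ge c_0\frac{|Y|^2}{h^2}-C|\D\psi|^2,\qquad dh(P)\ge c_0\frac{|Y|^2}{h}.
\]
Integration over $\{h\ge z\}$ gives the assertion.
\end{proof}

\subsection{The linearized equation}

In what follows potentials are real, and are taken modulo constants. Fix $N=2m+4$. Let $\mathscr X$ be the Banach space of potentials with the norm
\[
\|\psi\|_{\mathscr X}=\|qs^{-1}\nabla\psi\|+\sum_{j=0}^N\|q\varrho^j\nabla^{j+2}\psi\|+\sum_{j=1}^{N-m+1}\sup\,q^{-2}\varrho^{j-2}|\nabla^j\psi| .
\]
Let $\mathscr Y$ be the space of pairs $T=(T_1,T_2)$ of a $1$-tensor and a $2$-tensor, with the norm
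\[
\|T\|_{\mathscr Y}=\sum_{j=0}^N\big(\|q^{-1}s\varrho^j\nabla^jT_1\|+\|q^{-1}\varrho^j\nabla^jT_2\|\big).
\]

\begin{Proposition}\label{prop:lin}
There is a bounded linear map $\mathscr R\colon\mathscr Y\to\mathscr X$ such that $\psi=\mathscr RT$ solves
\begin{equation}\label{lin}
L\psi=\nabla^*T_1+\nabla^*\nabla^*T_2 .
\end{equation}
\end{Proposition}

\begin{proof}
We first find a weak solution, linear in $T$, with $[\psi]\lesssim\|T\|_{\mathscr Y}$, where
\[
[\psi]^2=\|qs^{-1}\nabla\psi\|^2+\|q\nabla^2\psi\|^2+\sup_z\int_{\mathscr S_z}q^{-4}\varrho^{-2k-3}|\nabla\psi|^2 .
\]
The right side of~\eqref{lin} defines the functional $T(\chi)=\int\langle T_1,\nabla\chi\rangle+\langle T_2,\nabla^2\chi\rangle$. It satisfies $|T(\chi)|\lesssim\|T\|_{\mathscr Y}[\chi]$.

\emph{Step 1: weak solutions for $k\ge2$.} We claim that $[\psi]\lesssim\|\D\psi\|$ for $\psi\in C_c^\infty$. Lemma~\ref{lem:korn} controls $\varrho^{-2}\nabla\psi$ on $h\ge z_0$. If the same bound failed on $h\le z_0$, interior elliptic estimates and Rellich's theorem would produce a non-zero Killing field vanishing on $h>z_0$. This is impossible, so $\|\varrho^{-2}\nabla\psi\|\lesssim\|\D\psi\|$.

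The Bochner formula with the weight $\varrho^{-2}$, together with Lemma~\ref{lem:end}$(ii)$, gives
\[
\|\varrho^{-1}\nabla^2\psi\|\lesssim\|\varrho^{-1}\D\psi\|+\|\varrho^{-2}\nabla\psi\| .
\]
The boundary term in Lemma~\ref{lem:korn} gives $\int_{\mathscr S_z}|\nabla\psi|^2\lesssim z^{3/2}\|\D\psi\|^2$, while $q^{-4}\varrho^{-2k-3}\le\varrho^{-3}$. This proves the claim. The Riesz theorem, in the completion of $C_c^\infty$ for $\|\D\psi\|$, now gives the weak solution.

\emph{Step 2: weak solutions for $k=1$.} Call a function \emph{radial} if it depends only on $y$, and \emph{balanced} if it has mean zero on each level set of $y$. For radial $\psi$, up to positive constants,
\[
\|\D\psi\|^2=\int_0^\infty\frac{y^2}{p}(\psi'')^2\,dy,\qquad L\psi=\frac1p\Big(\frac{y^2}p\psi''\Big)'' .
\]
Since $L$ preserves radial functions, the two kinds of functions are orthogonal for the form $\int\langle\D\psi,\D\chi\rangle$.

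Let $\psi\in C^\infty_c$ be balanced. The level sets are circle bundles with fibers of bounded length over flat tori of diameter $O(\varrho)$. The Poincar\'e inequality on them gives $\|\varrho^{-2}\psi\|\lesssim\|\varrho^{-1}\nabla\psi\|$. Integration by parts and the Bochner formula give
\[
\|\varrho^{-1}\nabla\psi\|^2\lesssim\|\varrho^{-2}\psi\|\,\|\nabla^2\psi\|+\|\varrho^{-3}\psi\|^2,\qquad
\|\nabla^2\psi\|\lesssim\|\D\psi\|+\|\varrho^{-2}\nabla\psi\| .
\]
The last term of each inequality can be absorbed outside a compact set. By Rellich's theorem we obtain
\begin{equation}\label{bal}
\|\varrho^{-1}\nabla\psi\|+\|\nabla^2\psi\|\lesssim\|\D\psi\|,
\end{equation}
provided that every solution of $\D\psi=0$ is radial.

To check this, note that the holomorphic Killing field $J\nabla\psi$ preserves the zero section, which is the only compact curve. There it is a Hamiltonian holomorphic field on a torus, so it vanishes. Its normal derivative is a holomorphic endomorphism of $W$, hence a constant. A Killing field is determined by its $1$-jet at a point, so $\psi$ is an affine function of $y$. This proves~\eqref{bal}.

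Let $\mathscr H$ be the direct sum of two Hilbert spaces for the norm $\|\D\psi\|$. The first is the completion of the balanced functions in $C^\infty_c$. The second consists of the radial functions with $\D\psi\in L^2$ and $\psi'(1)=0$. For the latter, and for $y\ge1$, we have
\[
|\psi'(y)|^2\lesssim\|\D\psi\|^2\log y,\qquad|\nabla^2\psi|\lesssim|\psi''|+|\psi'|/y .
\]
On $y\le1$ the Hessian is controlled by Hardy's inequality $\int_0^1(\psi')^2\le4\int_0^1y^2(\psi'')^2$. Together with~\eqref{bal} this gives $[\psi]\lesssim\|\D\psi\|$ on $\mathscr H$.

We also have $[y]<\infty$ and $\D y=0$, and every test function lies in $\mathscr H+\mathbb Ry$. So the Riesz theorem solves~\eqref{lin} in $\mathscr H$ whenever $T(y)=0$.

To remove this condition, take a radial function $\kappa$ which vanishes near $y=0$ and has $\kappa''=p/y^2$ for $y\ge1$. Then $\kappa'=O(\log y)$ and $[\kappa]<\infty$. The function $L\kappa$ has compact support, and the formula for $L$ gives $\int L\kappa=0$ and $\int yL\kappa\neq0$. Thus $L\kappa$ is represented by a compactly supported pair $T_0$ with $T_0(y)\ne0$. Put $e=T(y)/T_0(y)$. We solve the equation for $T-eT_0$ in $\mathscr H$, and add $e\kappa$.

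\emph{Step 3: higher derivatives.} Commuting derivatives in~\eqref{lin} gives an elliptic system for $\nabla^2\psi$. Its other terms are derivatives of $T$, and products of derivatives of the curvature with $\nabla^j\psi$ for $j\ge1$. By Lemma~\ref{lem:end}$(ii)$, the interior $L^2$ estimates at the scale $\varrho$ bound $\varrho^j\nabla^{j+2}\psi$ on a shell, for $j\le N$. The bound is in terms of $\nabla^2\psi$, $s^{-1}\nabla\psi$, $\varrho^{i+1}\nabla^iT_1$ and $\varrho^i\nabla^iT_2$ for $i\le N$, on a shell of twice the width. Multiplying by $q$ and summing the squares over shells bounds the $L^2$ terms of $\|\psi\|_{\mathscr X}$.

On a chart of Lemma~\ref{lem:end}$(i)$, the root mean square of $\varrho^{-1}|\nabla\psi|$ is $\lesssim q^2[\psi]$. Those of $\varrho^{i+1}|\nabla^iT_1|$ and $\varrho^i|\nabla^iT_2|$ are $\lesssim q\varrho^{-k-1/2}\|T\|_{\mathscr Y}\le q^2\|T\|_{\mathscr Y}$. Interior estimates for~\eqref{lin} on the chart, and the embedding $H^{N+2}\subset C^{N-m+1}$, bound the remaining terms of $\|\psi\|_{\mathscr X}$.
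\end{proof}

\subsection{Deformations of the metric at the threshold}

\begin{Theorem}\label{thm:border}
Suppose that the linear part of $A$ has an admissible filtration with $\sigma(W)=g-1$. Then $A$ admits a complete SFK metric which is asymptotic to the metric of Proposition~{\rm\ref{prop:model2}}. In particular its volume growth has order $k+1$.
\end{Theorem}

\begin{proof}
Write $A=(W,J_\alpha)$ and define $\mathscr N$ as in the proof of Theorem~\ref{thm:exist}. By~\eqref{scale} with the weights $\beta_a$, it suffices to treat all small $\alpha\in\mathscr N$. For $\psi\in\mathscr X$ put
\[
\omega'=\omega_\Sigma+dd^c_\alpha(K+\psi)=\omega+d\gamma,\qquad\gamma=(d_\alpha^c-d^c)K+d^c_\alpha\psi .
\]
By Lemma~\ref{lem:end}$(iii)$, $|d\gamma|\lesssim q^2(|\alpha|+\|\psi\|_{\mathscr X})$ for bounded $\alpha$. So for small $\alpha$ and $\psi$, the form $\omega'$ is a complete K\"ahler metric for $J_\alpha$, and it is asymptotic to $\omega$.

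The linear part of $(W,J_\alpha)$ has the same Hermitian holomorphic determinant bundle as $W$. Hence the Ricci form of $\Omega$ is $(2-2g-d)\omega_\Sigma$ for every $J_\alpha$. Put
\[
F=\log(\omega'^m/\omega^m),\qquad\vartheta=B(d^c_\alpha-d^c)h .
\]
Since $\omega^m=m!\,e^{-Bh}\Omega$, we have $\Ric(\omega')=\Ric(\omega)+d\vartheta-dd^c_\alpha F$. Using $\Ric(\omega)\wedge\omega^{m-1}=0$, we obtain
\[
\Ric(\omega')\wedge\omega'^{m-1}
=d\Big(\vartheta\wedge\omega'^{m-1}+\gamma\wedge\Ric(\omega)\wedge\sum_{i=0}^{m-2}\omega^i\wedge\omega'^{m-2-i}\Big)-dd^c_\alpha\big(F\omega'^{m-1}\big).
\]
Subtracting the part which is linear in $\psi$ at $\alpha=0$, we can write this as
\[
e^F\Scal(\omega')=-L\psi+\nabla^*T_1+\nabla^*\nabla^*T_2,\qquad T=T(\alpha,\psi).
\]
For $\alpha=0$ the tensors have the form
\[
T_1=\Ric(\omega)*\nabla\psi*\nabla^2\psi,\qquad T_2=\nabla^2\psi*\nabla^2\psi,
\]
where $*$ denotes contractions whose coefficients are universal smooth functions of $dd^c\psi$. The remaining terms involve only $\nabla\psi$ and $\nabla^2\psi$. Each of them has a factor which is $O(|\alpha|)$ and decays exponentially with all derivatives.

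We now estimate $T$ in $\mathscr Y$. In a derivative of $T$ of order at most $N$, all factors $\nabla^j\psi$ but one have $j\le N/2+2\le N-m+1$. These are bounded by $q^2\varrho^{2-j}\|\psi\|_{\mathscr X}$, and we estimate the remaining factor in $L^2$. For $T_2$, the gain $q^2$ turns the weight $q^{-1}$ of $\mathscr Y$ into the weight $q$ of $\mathscr X$. For $T_1$ we use in addition $|\nabla^j\Ric|\lesssim s^{-2}\varrho^{-j}$ and $\varrho\le s$. The same argument applies to differences. So for small arguments,
\begin{gather*}
\|T(\alpha,0)\|_{\mathscr Y}\lesssim|\alpha|,\\
\|T(\alpha,\psi_1)-T(\alpha,\psi_2)\|_{\mathscr Y}\lesssim\big(|\alpha|+\|\psi_1\|_{\mathscr X}+\|\psi_2\|_{\mathscr X}\big)\|\psi_1-\psi_2\|_{\mathscr X}.
\end{gather*}
By Proposition~\ref{prop:lin}, for small $\alpha$ the map $\psi\mapsto\mathscr RT(\alpha,\psi)$ is a contraction of a small ball in $\mathscr X$. Its fixed point satisfies $\Scal(\omega')=0$. It is of class $C^5$, and therefore smooth by elliptic regularity.
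\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $V$ is a sum of stable bundles of negative degrees, ordering the summands by slope gives an admissible filtration with $W=V$. Theorems~\ref{thm:exist} and~\ref{thm:border} then give the existence statements in $(i)$ and $(ii)$. A bundle with an admissible filtration is negative, which completes $(i)$.

For the converse in $(ii)$, let $W$ be the graded bundle of any admissible filtration of $V$. Since $V$ specializes to $W$, the Harder--Narasimhan slopes of $W$ majorize those of $V$~\cite{Sh}. We have $2\sigma=(\sum\sqrt{\mu_i})^2-d$, and the square root is concave. Hence $\sigma(W)\le\sigma(V)$, and Theorem~\ref{thm:nec} applies.

For $(iii)$, put $Q=V^*$. Its least Harder--Narasimhan slope exceeds $3g+k-3$. Let $M$ be a line bundle of degree at most $g+k-2$. Then all slopes of $Q\otimes M^{-1}$ exceed $2g-1$, so this bundle is globally generated. If its rank is at least two, a general section has no zeros, and $M$ is a subbundle of $Q$. The least slope of $Q/M$ is at least that of $Q$, so the argument can be repeated.

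We apply it successively with $\deg M=g,g+1,\dots,g+k-2$. The last quotient is a line bundle of degree greater than $3g+k-3\ge g+k-2$. The dual filtration of $V$ is therefore admissible, and $\sigma(W)\ge\sqrt{g(g+1)}>g-1$. Theorem~\ref{thm:exist} gives the metric.
\end{proof}

\end{document}
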